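\documentclass[11pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0pt}{-3ex plus -1ex}{-2mm}{\normalfont\bfseries}}
\makeatother
\renewcommand{\labelenumi}{{\normalfont(\roman{enumi})}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\wt}{\widetilde}
\newcommand{\vH}{\check{H}}
\newcommand{\id}{\operatorname{\sf id}}
\newcommand{\gm}[1]{\langle #1 \rangle}
\renewcommand{\phi}{\varphi}

\title{Polynomial Witt vectors and geometric means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section*{Introduction.}

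Recall that a perfect field $k$ of characteristic $p$ has a canonical
lifting to characteristic $0$, its ring $A=W(k)$ of Witt vectors, and
that every $x \in k$ has a Teichm\"uller representative $[x] \in A$.
One would like to lift $k$-vector spaces in an equally canonical way.
Taking Teichm\"uller representatives of matrix entries does not work,
since it does not respect composition.

A good substitute was found by D. Kaledin \cite{K}, who was motivated
by L. Hesselholt's non-commutative Witt vectors \cite{H} and credits
the main idea to V. Vologodsky. One lifts a vector space $E$ to a free
module $\wt{E}$ and forms the Tate cohomology group
$\vH^0(\Z/p^m\Z,\wt{E}^{\otimes p^m})$. The main theorem of \cite{K},
spread there over several propositions, says that this group is a
functor $W_m(E)$ of $E$ alone, and that there are functorial
restriction maps $R:W_{m+1} \to W_m$ which exhibit $W_m$ as an
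iterated extension of cyclic powers. It also says that the resulting
tower has Frobenius and Verschiebung maps, products, and trace
isomorphisms $W_m(M \otimes N) \cong W_m(N \otimes M)$, all compatible
with each other. This is the input for the Hochschild-Witt complex of
\cite{Khw}.

Two things are not visible from the definition: independence of the
lifting, and the map $R$. In \cite{K}, and in the streamlined account
\cite{Ksur}, they are treated separately. The first is deduced from the
non-commutative expansion of $(x+py)^{\otimes p^m}$. For the second,
one introduces another functor $W'_m$ and compares it to $W_{m+1}$ by
means of an auxiliary map $\wt{E} \to \wt{E}^{\otimes p}$. One must
then show that the comparison is independent of this map, functorial,
and compatible with traces.

Other approaches have appeared since. E. Dotto, A. Krause, T. Nikolaus
and I. Patchkoria construct Witt vectors of any ring with coefficients
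in any bimodule, first from non-commutative power series \cite{DKNP1}
and then from ghost maps \cite{DKNP2}; T. Read \cite{Re} has a version
for profinite groups. These theories are much more general, and $R$ is
built into them. On the other hand, they rely on free resolutions and
on a logarithmic derivative or a Dwork lemma, and recovering Tate
cohomology takes a further comparison theorem, proved in \cite{DKNP2}.
Z. Mao \cite{Mao} identifies $W_m$ with the fixed points of a relative
Hill-Hopkins-Ravenel norm, using equivariant homotopy theory.

\medskip

In this paper, we prove Kaledin's theorem by repairing the naive
recipe. We replace a basis of $E$ by the set of periodic words in this
basis, and we replace a matrix $a$ by the Teichm\"uller representative
of its {\em geometric mean} along a pair of words,
$$
\gm{a}(u,w) = \Big[\big(a(u_0,w_0) \cdots
a(u_{q-1},w_{q-1})\big)^{1/q}\Big].
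$$
Here $q$ is any power of $p$ that is a period of both $u$ and $w$. It
turns out that $\gm{a}$ is the matrix of $W_m(a)$ for all $m$
simultaneously. The formula mentions neither a lifting nor $m$, so
both difficulties disappear at once. To check it, we need one count of
orbits and the classical congruence for $p$-th powers of {\em scalars}.
After that, $R$ is induced by the identity map, the product is the
product of functions, and the trace isomorphism moves the brackets in
a word.

We have not seen this description of $W_m(a)$ in the literature, but
much of what surrounds it is known. Necklaces were related to Witt
vectors in \cite{MR}, and orbits of general profinite groups in
\cite{DS}. The decomposition of the {\em group} $W_m(E)$ over necklaces
is in \cite{K}, where it is also used to prove exactness statements.
So are the interpretations of Frobenius, Verschiebung and the trace
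isomorphism as inclusion of invariants, transfer and rotation. Our
Lemma~\ref{mean.le} does the job of the congruences for tensor powers
in \cite[Lemma 2.2]{K} and \cite[Appendix A]{DKNP2}. No result of these
papers is used in our proofs.

\medskip

Section~\ref{pr.sec} contains two lemmas on words. The heart of the
theorem, Theorem~\ref{main.thm}, is deduced from them in
Section~\ref{witt.sec}. The Mackey functor structure, the exact
sequences and the products are in Section~\ref{basic.sec}, and the
trace functor structure with its compatibilities is in
Section~\ref{trace.sec}. Each statement carries a reference to its
counterpart in the arXiv text of \cite{K}. We do not revisit the
supplementary computations of bigraded pieces, gradings and cocycles
made there. One side claim of that text, namely that the Teichm\"uller
map commutes with the trace isomorphisms, holds on decomposable tensors
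but fails in general; see Remark~\ref{T.rem}.

\section{Preliminaries.}\label{pr.sec}

\subsection{Notation.}

Throughout, $k$ is a perfect field of characteristic $p>0$, $A=W(k)$,
$A_r=A/p^r$ and $A_\infty=A$. We use the following classical facts
\cite[Chapter II, \S\S 4--6]{Se}. The ring $A$ is a complete discrete
valuation ring with uniformizer $p$ and residue field $k$. The
reduction map $y \mapsto \overline{y}$ has a multiplicative section
$x \mapsto [x]$. The Frobenius of $k$ lifts to an automorphism $\phi$
of $A$ with $\phi[x]=[x^p]$. By the binomial formula and induction on
$r$, for $y,z \in A$ we have
\begin{equation}\label{cong.eq}
y \equiv z \bmod p \quad\Longrightarrow\quad
y^{p^r} \equiv z^{p^r} \bmod p^{r+1}.
\end{equation}

Let $G_m=\Z/p^m\Z$. For a finite group $G$ and a $G$-module $X$, the
Tate cohomology group $\vH^0(G,X)$ is the quotient of $X^G$ by the
image of the trace $\sum_{g \in G}g$. For a free $A_r$-module $X$, and
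in particular for a $k$-vector space, $X_{(j)}$ denotes
$X^{\otimes p^j}$ with $y \in A$ acting as $\phi^j(y)$. For $m \geq j$,
the generator of $G_m$ acts on $X_{(j)}$ by the permutation $\sigma$
that moves the first factor to the end.

\subsection{Words.}

By a {\em word} in a set $S$ we mean a periodic sequence
$w=(w_i)_{i \in \Z}$ in $S$ whose least period $|w|$ is a power of $p$.
Let $P(S)$ be the set of words, and let $P_j(S) \cong S^{p^j}$ be the
subset where $|w| \leq p^j$. The shift $(\sigma w)_i=w_{i+1}$ acts on
words, and acts on functions of words by $\sigma f=f \circ \sigma^{-1}$.
Its orbits in $P(S)$ are called {\em necklaces}; the necklace of $w$
has $|w|$ elements. We have $P(S' \times S)=P(S') \times P(S)$, with
the diagonal shift, and $|(u,w)|=\max(|u|,|w|)$.

\begin{defn}
A function $f:P(S) \to A$ is {\em $m$-small} if it is
$\sigma$-invariant and $|w|f(w) \in p^mA$ for every word $w$.
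\end{defn}

The divisibility condition is vacuous when $|w| \geq p^m$. An $m$-small
function stays $m$-small if we multiply it by an invariant function, or
pull it back from $P(S)$ to $P(S' \times S)$. We can also sum over a
variable.

\begin{lemma}\label{sum.le}
Let $h$ be an $m$-small function on $P(S' \times S)$ such that
$h(u,-)$ has finite support for every $u$. Then
$H(u)=\sum_w h(u,w)$ is an $m$-small function on $P(S')$.
\end{lemma}

\begin{proof}
Clearly $H$ is invariant. Since $\sigma^{|u|}$ fixes $u$, the function
$h(u,-)$ is constant on the orbits of $\sigma^{|u|}$. The orbit of $w$
has $|(u,w)|/|u|$ elements, so its contribution to $|u|H(u)$ is
$|(u,w)|h(u,w) \in p^mA$.
\end{proof}

\subsection{Geometric means.}

For a function $x:S \to k$, define an invariant function
$\gm{x}:P(S) \to A$ by
\begin{equation}\label{mean.eq}
\gm{x}(w) = \Big[\big(x(w_0) \cdots x(w_{p^j-1})\big)^{1/p^j}\Big],
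\qquad w \in P_j(S).
\end{equation}
Increasing $j$ by one raises the product to the $p$-th power, so the
choice of $j$ does not matter.

\begin{lemma}\label{mean.le}
Let $\wt{x}:S \to A$ be any lifting of $x$, and let $j \geq 0$. Put
$$
\wt{x}_j(w) = \phi^{-j}\big(\wt{x}(w_0) \cdots \wt{x}(w_{p^j-1})\big)
$$
for $w \in P_j(S)$, and $\wt{x}_j(w)=0$ for other words. Then
$\wt{x}_j-\gm{x}$ is $(j+1)$-small.
\end{lemma}

\begin{proof}
Both functions are invariant, and we only need to consider words with
$|w|=p^i$, $i \leq j$. Let
$y=\phi^{-j}(\wt{x}(w_0) \cdots \wt{x}(w_{p^i-1}))$. Then
$\wt{x}_j(w)=y^{p^{j-i}}$ and $\gm{x}(w)=[\overline{y}]^{p^{j-i}}$. By
\eqref{cong.eq}, these agree modulo $p^{j-i+1}$.
\end{proof}

\section{Witt vectors.}\label{witt.sec}

\subsection{The definition.}

We work with vector spaces $E=k[S]$ equipped with a basis, possibly
infinite, and with {\em all} linear maps between them. Tensor products
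are given the product basis. Forgetting the basis is an equivalence of
symmetric monoidal categories, so this is no loss of generality. We
identify a linear map $a:k[S] \to k[S']$ with its matrix
$a:S' \times S \to k$. Thus $\gm{a}$ is a function on
$P(S') \times P(S)$.

Let $L(S)$ be the $A$-module of invariant functions $P(S) \to A$ that
have finite support on each $P_j(S)$. For finite $S$, these are all the
invariant functions.

\begin{defn}
For $E=k[S]$ and $m \geq 0$, the module $W_m(E)$ is the quotient of
$L(S)$ by the submodule of $m$-small functions. The {\em restriction
map} $R:W_{m+1}(E) \to W_m(E)$ is induced by the identity of $L(S)$.
\end{defn}

Recording the value of a function on each necklace $O$, we get
\begin{equation}\label{neck.eq}
W_m(E) = \bigoplus_{0 \leq i < m}\ \bigoplus_{|O|=p^i}A_{m-i}.
\end{equation}
In particular, $W_m(E)$ is an $A_m$-module, and each of its elements
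has a representative $f$ with finite support. For such an $f$ and a
linear map $a:k[S] \to k[S']$, put
\begin{equation}\label{act.eq}
(a_*f)(u) = \sum_{w \in P(S)}\gm{a}(u,w)f(w).
\end{equation}
This function is invariant. The columns of $a$ have finite support, so
only finitely many letters occur in the words $u$ with
$(a_*f)(u) \neq 0$. Hence $a_*f \in L(S')$. If $f$ is $m$-small, then
so is $a_*f$ by Lemma~\ref{sum.le}. Therefore $a_*$ induces a map
$$
W_m(a):W_m(k[S]) \to W_m(k[S']).
$$
If $a$ comes from a bijection $S \to S'$, this map just renames the
letters. For $m=1$, only constant words matter, so that $W_1(E)=E$ and
$W_1(a)=a$.

\subsection{Comparison with Tate cohomology.}

We have yet to see that \eqref{act.eq} respects composition. This comes
out of the comparison itself.

\begin{theorem}[{cf.\ \cite[Proposition 2.3, Corollary 2.7]{K}}]\label{main.thm}
Let $m \geq 1$.
\begin{enumerate}
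\item $W_m$ is a functor from $k$-vector spaces to $A_m$-modules, and
  $R:W_{m+1} \to W_m$ is a surjective map of functors.
\item For $m \leq r \leq \infty$ and $j \in \{m-1,m\}$, there is an
  isomorphism
  $$
  \vH^0(G_m,\wt{E}_{(j)}) \cong W_m(\wt{E}/p),
  $$
  functorial in the free $A_r$-module $\wt{E}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\wt{E}=A_r[S]$. Then $\wt{E}_{(j)}$ is a free $A_r$-module with
basis $P_j(S)$, and its invariants are the finitely supported invariant
functions $P_j(S) \to A_r$. The trace of a basis element $w$ is
$p^m/|w|$ times the characteristic function of its necklace. Since
$r \geq m$ and $j \geq m-1$, the quotient $\vH^0(G_m,\wt{E}_{(j)})$ is
exactly \eqref{neck.eq}.

Now let $\wt{a}:A_r[S] \to A_r[S']$ be a linear map with reduction $a$.
Lift its entries to $A$ and keep the same notation. The matrix of the
induced map $A_r[S]_{(j)} \to A_r[S']_{(j)}$ is then the function
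$\wt{a}_j$ of Lemma~\ref{mean.le}, taken modulo $p^r$; the $\phi^{-j}$
comes from the twisted module structure. Since $j+1 \geq m$, that lemma
shows that $\wt{a}_j-\gm{a}$ is $m$-small. By Lemma~\ref{sum.le}, so is
$$
u \mapsto \sum_w\big(\wt{a}_j(u,w)-\gm{a}(u,w)\big)f(w)
$$
for every finitely supported $f \in L(S)$. In other words, $\wt{a}$
acts on Tate cohomology by $W_m(a)$.

Every $k$-linear map has a lifting, the identity lifts the identity,
and a composition of liftings lifts the composition. Since Tate
cohomology is a functor of $\wt{E}$, it follows that $W_m$ is a
functor, and we have proved (ii). Finally, $R$ is surjective by
definition, and it is functorial because \eqref{act.eq} does not
depend on $m$.
\end{proof}

The case $j=m$ of (ii) says that our $W_m$ is the functor of \cite{K}.
The restriction maps also agree. Indeed, in a basis, Kaledin's map is
the composition
$$
\vH^0(G_{m+1},\wt{E}_{(m+1)}) \xleftarrow{\ \sim\ }
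\vH^0(G_{m+1},\wt{E}_{(m)}) \longrightarrow \vH^0(G_m,\wt{E}_{(m)}),
$$
where the first arrow comes from the inclusion
$P_m(S) \subset P_{m+1}(S)$, and the second one from the identity of
$P_m(S)$.

We let $W(E)=\varprojlim_R W_m(E)$. By \eqref{neck.eq}, this is a
submodule of the module of all invariant functions $P(S) \to A$, so it
has no torsion. If $S$ is finite, then $W(E)=L(S)$.

\section{Basic properties.}\label{basic.sec}

\subsection{Frobenius and Verschiebung.}

For the group $\Z_p$, a {\em Mackey functor} amounts to a sequence of
$A[G_n]$-modules $X^n$, $n \geq 0$, and linear maps
$F:X^n \to X^{n+1}$, $V:X^{n+1} \to X^n$ that commute with the
generator $\sigma$ and satisfy $FV=\sum_{i=0}^{p-1}\sigma^{ip^n}$.
Mackey functors for $G_m$ are those with $X^n=0$ for $n>m$. For
example, an $A[G_m]$-module $X$ has its {\em Tate Mackey functor}
$X^n=\vH^0(p^nG_m,X)$, whose structure maps are induced by
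\begin{equation}\label{FV.eq}
f \mapsto \sigma f, \qquad Ff=f, \qquad
Vf=\sum_{i=0}^{p-1}\sigma^{ip^n}f.
\end{equation}

Put $W^n_m(E)=W_{m-n}(E_{(n)})$ for $n \leq m$, and $W^n_m(E)=0$ for
$n>m$. The space $E_{(n)}$ has the basis $S^{p^n}$. Cutting a word into
the blocks $(w_{ip^n},\dots,w_{(i+1)p^n-1})$ identifies $P(S)$ with
$P(S^{p^n})$, and turns $\sigma^{p^n}$ into the shift. So elements of
$W^n_m(E)$ are represented by $\sigma^{p^n}$-invariant functions on
$P(S)$.

\begin{prop}[{cf.\ \cite[Proposition 2.3, Corollary 2.7, Lemmas 3.5, 3.11]{K}}]\label{FV.prop}
For $m \geq 1$, the formulas \eqref{FV.eq} make the modules $W^n_m(E)$
into a $G_{m-1}$-Mackey functor $\wt{W}_m(E)$, functorial in $E$, with
$VF=p$. The maps $R$ define a map $\wt{W}_{m+1} \to \wt{W}_m$. For
$\wt{E}$ and $j$ as in Theorem~\ref{main.thm}, the Tate Mackey functor
of the $G_m$-module $\wt{E}_{(j)}$ is functorially isomorphic to
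$\wt{W}_m(\wt{E}/p)$.
\end{prop}

\begin{proof}
Let $E=\wt{E}/p$. For $n<m$, we have
$\wt{E}_{(j)}=(\wt{E}_{(n)})_{(j-n)}$ as a module over
$p^nG_m \cong G_{m-n}$. Theorem~\ref{main.thm} therefore gives
$\vH^0(p^nG_m,\wt{E}_{(j)}) \cong W^n_m(E)$, functorially in $\wt{E}$.
For $n \geq m$, both sides vanish. Transport the structure maps along
these isomorphisms. They are functorial in $E$ because every linear map
lifts. They are given by \eqref{FV.eq} on any representatives, because
the class of a function depends only on its restriction to $P_m(S)$,
and \eqref{FV.eq} commutes with this restriction. These formulas give
$VF=p$, and they commute with $R$ since they do not involve $m$.
\end{proof}

In the limit, we obtain a $\Z_p$-Mackey functor $\wt{W}(E)$ with
components $W(E_{(n)})$.

\subsection{Exact sequences.}

Multiplication by $p$ takes $m$-small functions to $(m+1)$-small ones.
It thus defines a functorial map $C:W_m \to W_{m+1}$ with $CR=p$ and
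$RC=p$, and this map commutes with \eqref{FV.eq}.

\begin{prop}[{cf.\ \cite[Lemmas 3.1, 3.2, 3.7]{K}}]\label{ex.prop}
For $0 \leq n \leq m$, we have functorial exact sequences
\begin{gather*}
0 \longrightarrow W^n_m(E)_{G_n} \xrightarrow{\ V^n\ } W_m(E)
\xrightarrow{\ R^{m-n}\ } W_n(E) \longrightarrow 0,\\
0 \longrightarrow W_n(E) \xrightarrow{\ C^{m-n}\ } W_m(E)
\xrightarrow{\ F^n\ } W^n_m(E)^{G_n} \longrightarrow 0.
\end{gather*}
\end{prop}

\begin{proof}
Both sequences are direct sums over necklaces $O \subset P(S)$ of size
$p^i$, $i<m$. Fix one, and let $t=\max(i,n)$. It contributes $A_{m-i}$
to $W_m(E)$ and $A_{t-i}$ to $W_n(E)$. Under $\sigma^{p^n}$, it breaks
into $p^{i+n-t}$ orbits of size $p^{t-n}$, permuted transitively by
$G_n$. Each of them contributes $A_{m-t}$ to $W^n_m(E)$, so $O$
contributes $A_{m-t}$ to both the invariants and the coinvariants. The
map $V^n=\sum_{0 \leq c<p^n}\sigma^c$ takes the characteristic function
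of one orbit to $p^{t-i}$ times that of $O$. Our sequences thus become
\begin{gather*}
0 \longrightarrow A_{m-t} \xrightarrow{\ p^{t-i}\ } A_{m-i}
\longrightarrow A_{t-i} \longrightarrow 0,\\
0 \longrightarrow A_{t-i} \xrightarrow{\ p^{m-n}\ } A_{m-i}
\longrightarrow A_{m-t} \longrightarrow 0,
\end{gather*}
with the quotient maps on the right. The first one is exact, and so is
the second one in each of the cases $t=n$ and $t=i$.
\end{proof}

Since $W^m_{m+1}(E)=E_{(m)}$, we find that $R:W_{m+1}(E) \to W_m(E)$
has kernel $(E_{(m)})_{G_m}$, while $C:W_m(E) \to W_{m+1}(E)$ has
cokernel $(E_{(m)})^{G_m}$. Hence $W_m$ is an iterated extension of the
cyclic powers $(E_{(i)})_{G_i}$, $0 \leq i<m$, and in particular, it is
a polynomial functor. Replacing $E$ with $E_{(n)}$ gives the
corresponding statements for the other components of $\wt{W}_m(E)$.

\subsection{Multiplication.}

As in \cite{K}, we call a lax symmetric monoidal functor {\em symmetric
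pseudotensor}. For functions $f$ on $P(S)$ and $f'$ on $P(S')$, define
a function on $P(S \times S')$ by
\begin{equation}\label{mu.eq}
\mu(f,f')(w,w') = f(w)f'(w').
\end{equation}
There is only one word in a one-letter alphabet, so the value of $W_m$
on the vector space $k$ is $A_m$.

\begin{prop}[{cf.\ \cite[Proposition 3.10]{K}}]\label{mult.prop}
The product \eqref{mu.eq} and the unit $1 \in A_m$ make $W_m$ a
symmetric pseudotensor functor. More generally, they give functorial
associative, commutative and unital products
$W^n_m(E) \otimes_A W^n_m(E') \to W^n_m(E \otimes E')$ that commute
with $R$ and $\sigma$ and satisfy
\begin{equation}\label{proj.eq}
\begin{gathered}
F\mu(f,f')=\mu(Ff,Ff'),\\
\mu(Vf,f')=V\mu(f,Ff'), \qquad \mu(f,Vf')=V\mu(Ff,f').
\end{gathered}
\end{equation}
\end{prop}

\begin{proof}
If $f$, $f'$ are invariant and one of them is $m$-small, then so is
$\mu(f,f')$. Thus $\mu$ is well defined on $W_m$. It is functorial
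because
\begin{equation}\label{prod.eq}
\gm{a \otimes a'}((u,u'),(w,w')) = \gm{a}(u,w)\gm{a'}(u',w').
\end{equation}
The associativity, commutativity and unit isomorphisms of vector spaces
only rename letters, so the axioms follow from those of the ring $A$.
Applying this to $W_{m-n}$ and
$E_{(n)} \otimes E'_{(n)} \cong (E \otimes E')_{(n)}$ gives the product
on $W^n_m$, again expressed by \eqref{mu.eq}. This formula visibly
commutes with $R$, $\sigma$ and $F$. The last two identities say that a
$\sigma^{p^n}$-invariant factor can be taken out of the sum in
\eqref{FV.eq}.
\end{proof}

Equivariance and \eqref{proj.eq} are the conditions that define a
pairing of Mackey functors, so $\wt{W}_m$ and $\wt{W}$ are symmetric
pseudotensor as well. On Tate cohomology, $\mu$ is the usual product of
invariant tensors.

Two consequences can be read off. Firstly, if $S$ is finite, then $\mu$
and the evaluation map $E \otimes E^* \to k$ give a pairing of $W_m(E)$
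with $W_m(E^*)$. In dual bases, it is $\sum_w f(w)f'(w)$. On a necklace
of size $p^i$, this is the pairing $A_{m-i} \times A_{m-i} \to A_m$,
$(y,z) \mapsto p^iyz$, so it is perfect. Secondly, a vector $e \in E$
is both a map $k \to E$ and a function $S \to k$, and the {\em
Teichm\"uller map} $T:E \to W_m(E)$ is given by
$$
T(e) = W_m(e)(1) = \gm{e}.
$$
It satisfies $RT=T$ and $T(e \otimes e')=\mu(T(e),T(e'))$.

\section{Trace functors.}\label{trace.sec}

\subsection{The construction.}

A {\em trace functor} structure \cite{Ktr} on a functor $\Phi$ of
vector spaces consists of functorial isomorphisms
$\tau_{M,N}:\Phi(M \otimes N) \to \Phi(N \otimes M)$ such that
\begin{equation}\label{tr.eq}
\tau_{k,M}=\tau_{M,k}=\id, \qquad
\tau_{K,M \otimes N} \circ \tau_{N,K \otimes M} \circ
\tau_{M,N \otimes K} = \id,
\end{equation}
where we suppress the unit and associativity isomorphisms.

A word $(u,v)$ in the basis of $M \otimes N$ looks like
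$\cdots(u_0v_0)(u_1v_1)\cdots$. Moving the brackets by one letter gives
the word $\cdots(v_0u_1)(v_1u_2)\cdots$ in the basis of $N \otimes M$.
This is the bijection
$$
\theta(u,v)=(v,\sigma u).
$$

\begin{prop}[{cf.\ \cite[Proposition 4.3]{K}}]\label{tr.prop}
The maps $\tau_{M,N}(f)=f \circ \theta^{-1}$ make $W_m$ a trace
functor. They commute with $R$, so $W$ is also a trace functor.
\end{prop}

\begin{proof}
The bijection $\theta$ commutes with $\sigma$ and hence preserves
periods. So $\tau_{M,N}$ is a well-defined isomorphism, and it commutes
with $R$. By \eqref{prod.eq} and the invariance of $\gm{a}$, for linear
maps $a$, $b$ we have
$$
\gm{b \otimes a}(\theta(u',v'),\theta(u,v)) =
\gm{b}(v',v)\gm{a}(\sigma u',\sigma u) =
\gm{a \otimes b}((u',v'),(u,v)).
$$
Thus $\tau_{M,N}$ is functorial. The three maps in \eqref{tr.eq} are
induced by the identity, by $\sigma$, and by
$$
(u,v,w) \mapsto (v,w,\sigma u) \mapsto (w,\sigma u,\sigma v) \mapsto
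(\sigma u,\sigma v,\sigma w).
$$
All three act trivially on invariant functions.
\end{proof}

Under Theorem~\ref{main.thm}, $\tau_{M,N}$ rotates the $2p^m$ factors
of $(\wt{M} \otimes \wt{N})^{\otimes p^m}$ by one step. It is therefore
the trace isomorphism of \cite{K}.

\begin{remark}\label{T.rem}
For $x \in M$ and $y \in N$, the invariance of $\gm{x}$ gives
$\tau_{M,N}T(x \otimes y)=T(y \otimes x)$. In
\cite[Proposition 4.3~(ii)]{K} it is also asserted that
$T:W_1 \to W_m$ is a map of trace functors, and for $m \geq 2$ this is
too strong. Take $M=N$ with a basis $s_0,s_1$, and let
$e=s_0 \otimes s_0+s_1 \otimes s_1$. On $W_1$, the map $\tau_{M,N}$ is
the transposition, and it fixes $e$. Now $T(e)$ is the characteristic
function of the words $(u,u)$, while $\tau_{M,N}T(e)$ is that of the
words $(u,\sigma u)$. At a word $(u,u)$ with $|u|=p$, they take the
distinct values $1,0 \in A_{m-1}$.
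\end{remark}

\subsection{Compatibilities.}

In \cite{K}, the compatibility of $\tau$ with $\mu$, $F$ and $V$ is
expressed through two categories $\E^\natural$, $\E^\natural_p$ built
from the cyclic category. We describe them on the universal cover of
the circle.

In both categories, an object $E_\bullet$ is an integer $l \geq 1$
together with an $l$-periodic sequence of vector spaces $E_i=k[S_i]$,
$i \in \Z$. Let $g:\Z \to \Z$ be a non-decreasing map with
$g(i+l)=g(i)+l'$, $l' \geq 1$. It produces the $l'$-periodic sequence
$$
(g_*E)_j = \bigotimes_{g(i)=j}E_i,
$$
where the factors are taken in increasing order and the empty product
is $k$. A morphism from $E_\bullet$ to an object $E'_\bullet$ of period
$l'$ is a pair $(g,a)$ of such a map $g$ and an $l'$-periodic sequence
of linear maps $a_j:(g_*E)_j \to E'_j$. Composition is given by
\begin{equation}\label{comp.eq}
(g',a') \circ (g,a) = (g'g,\,a' \circ g'_*a).
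\end{equation}
In $\E^\natural$, we identify $(g,a)$ with $(g+l',a)$. In
$\E^\natural_p$, we only identify it with $(g+pl',a)$. There are two
functors $\pi_p,i_p:\E^\natural_p \to \E^\natural$. The first is the
projection, and the second replaces $l$ with $pl$.

Put $W^\natural_m(E_\bullet)=W_m(E_0 \otimes \dots \otimes E_{l-1})$.
Write $X^{(1)}$ for an $A$-module $X$ with the action twisted by
$\phi$. Since $\gm{a^{\otimes p}}=\phi \circ \gm{a_{(1)}}$, the map
$f \mapsto \phi \circ f$ is a functorial isomorphism
\begin{equation}\label{tw.eq}
W^1_{m+1}(E)=W_m(E_{(1)}) \cong W_m(E^{\otimes p})^{(1)}.
\end{equation}

\begin{prop}[{cf.\ \cite[Propositions 4.3, 4.7]{K}}]\label{cyc.prop}
The modules $W^\natural_m(E_\bullet)$ form a functor on $\E^\natural$
that inverts all morphisms $(g,a)$ with invertible $a$ and induces the
maps $\tau_{M,N}$. Moreover, the following holds.
\begin{enumerate}
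\item The product
  $W^\natural_m(E_\bullet) \otimes_A W^\natural_m(E'_\bullet) \to
  W^\natural_m(E_\bullet \otimes E'_\bullet)$ is functorial for pairs
  of morphisms with the same $g$. The morphisms $(g,\id)$ between
  constant sequences $k$ preserve the unit.
\item The maps $V$ and $F$ give maps of functors on $\E^\natural_p$
  $$
  (W^\natural_m \circ i_p)^{(1)} \xrightarrow{\ V\ }
  W^\natural_{m+1} \circ \pi_p \xrightarrow{\ F\ }
  (W^\natural_m \circ i_p)^{(1)}
  $$
  satisfying \eqref{proj.eq}. On each object, $FV$ is the sum of the
  actions of the $p$ automorphisms that $\pi_p$ sends to the identity.
\item The maps $R$ are functorial on $\E^\natural$ and commute with
  all these structures, which therefore pass to the limit $W$.
\end{enumerate}
\end{prop}

\begin{proof}
After we remove the brackets, a word for $E_\bullet$ is a sequence
$w_i \in S_i$, $i \in \Z$, that is $lq$-periodic for some power $q$ of
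$p$, and $\sigma$ shifts it by $l$. Putting the brackets around the
fibers of $g$ gives a bijection $\theta_g$ onto the set of words for
$g_*E_\bullet$. We have
\begin{equation}\label{theta.eq}
\theta_g\sigma=\sigma\theta_g, \qquad
\theta_{g'g}=\theta_{g'}\theta_g, \qquad
\theta_{g+l'}=\sigma^{-1}\theta_g.
\end{equation}
Hence $\tau_g(f)=f \circ \theta_g^{-1}$ is an isomorphism
$W^\natural_m(E_\bullet) \to W^\natural_m(g_*E_\bullet)$, with
$\tau_{g'g}=\tau_{g'}\tau_g$ and $\tau_{g+l'}=\tau_g$.

For an $l$-periodic sequence $b$ of linear maps, put
$W^\natural_m(b)=W_m(b_0 \otimes \dots \otimes b_{l-1})$. Its matrix
entry at a pair of $lq$-periodic words $u$, $w$ is
$$
\Big[\prod_{i \in \Z/lq\Z}b_i(u_i,w_i)^{1/q}\Big].
$$
Grouping the factors along the fibers of $g$ does not change this
product, so $\tau_gW^\natural_m(b)=W^\natural_m(g_*b)\tau_g$. In view
of \eqref{comp.eq}, sending $(g,a)$ to $W^\natural_m(a)\tau_g$ defines
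a functor on $\E^\natural$. It inverts $(g,a)$ if $a$ is invertible.
For the $2$-periodic sequence with $E_0=M$ and $E_1=N$, the maps
$g(i)=\lfloor i/2 \rfloor$ and $h(i)=\lfloor (i-1)/2 \rfloor$ lead to
$M \otimes N$ and $N \otimes M$, and we have
$\tau_h\tau_g^{-1}=\tau_{M,N}$.

We already know that $R$, $\mu$, $F$ and $V$ commute with linear maps,
so to prove their functoriality, it remains to consider the maps
$\tau_g$. For $R$, $\mu$ and the unit, there is nothing to check: the
identity map, the product of functions and the constant function $1$
are unaffected by moving brackets. For (ii), observe that $E_\bullet$
and $i_pE_\bullet$ have the same words and the same bijections
$\theta_g$, the shift for $i_pE_\bullet$ being $\sigma^p$. In terms of
\eqref{tw.eq}, we have
$$
Ff=\phi \circ f, \qquad Vf=\phi^{-1} \circ \sum_{c=0}^{p-1}\sigma^cf,
$$
and both commute with $\tau_g$ by the first equality in
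\eqref{theta.eq}. The automorphisms that $\pi_p$ sends to the identity
are given by $g(i)=i-cl$, $0 \leq c<p$, and $a=\id$. They act by
$\sigma^c$, so their sum is $FV$. Finally, the identities
\eqref{proj.eq} and the compatibility with $R$ can be checked on each
object, where they are contained in Propositions~\ref{FV.prop}
and~\ref{mult.prop}.
\end{proof}

In the terminology of \cite{K}, Proposition~\ref{cyc.prop} equips the
trace functor $W$ with compatible pseudotensor and $FV$-structures. On
the constant sequences $E$ of periods $p^n$, $n \geq 0$, the formulas
in the proof are those of \eqref{FV.eq}, up to the twist
\eqref{tw.eq}. Thus the Mackey functor associated to this
$FV$-structure is $\wt{W}(E)$.

\end{document}
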